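# Dynamical formation of a unitary polaron in an interacting Bose gas: A complex saddle-point approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Ramsey contrast of an infinitely heavy impurity quenched to unitarity in a repulsive Bose gas at zero temperature. The logarithm of the contrast is obtained asymptotically exactly in the dilute limit, from the initial two-body decay to the formed polaron. The known stretched exponential in $t^{3/2}$ is the first term of a universal function of time, defined by a nonlinear equation with half derivatives. We prove a Lee-Yang property that continues this function to all real times and makes the stretched exponential a lower bound on the leading-order contrast. Boson repulsion then slows the decay to a $\sqrt t$ law, which phonons finally stop. We obtain the residue and the formation time in closed form. Coherent-state overlaps, including those of Gross-Pitaevskii theory, miss these results already at leading order.

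## I. Introduction

A particle placed in a quantum medium distorts it, and together with this distortion it forms a polaron [1]. In ultracold gases the dressing is slow enough to be followed in time [2]. Ramsey interferometry measures the contrast $S(t)$, the overlap between the evolving state and the undisturbed one, and has been applied to resonant impurities in trapped [3] and uniform [4] condensates.

Peña Ardila [5] described the experiment of Ref. [3] with the coherent-state ansatz of Ref. [6]. At weak coupling he recovered the master-equation result [7]. At unitarity he proposed, for arbitrary times,

$$S_{\rm id}(t)=\exp\left[\frac{16\sqrt\pi}{3}\,n\left(\frac{i\hbar t}{2m_{\rm red}}\right)^{3/2}\right],\tag{1}$$

where $n$ is the density and $m_{\rm red}$ the reduced mass. Drescher, Salmhofer and Enss showed that Eq. (1) is exact for a static impurity in an ideal condensate [8]. It decays to zero, however, so no quasiparticle ever forms.

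Formation requires the repulsion between the bosons that gather at the impurity. In dynamics, this has been included numerically at the Gross-Pitaevskii (GP) level [9,10]. In equilibrium, Massignan, Yegovtsev and Gurarie solved the GP problem at unitarity analytically [11,12]. References [13,14] found that quantum correlations make the energy depend logarithmically on the repulsion. We are not aware of a controlled calculation of the unitary contrast in an interacting gas.

In this work we provide one for a static impurity. The reduction of the many-body problem and the treatment of phonons are asymptotic field-theory derivations, with errors found by power counting. They are not rigorous theorems about the many-body Hamiltonian. The properties of the resulting universal function are proved in the appendixes.

Section II introduces the model and its small parameters. The saddle point is derived in Sec. III and continued to real time in Sec. IV. Section V treats phonon dressing. We discuss the results and compare them with earlier work in Sec. VI, and conclude in Sec. VII.

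## II. Model and Hamiltonian

We set $\hbar=2m_B=1$ and fix the impurity at the origin:

$$\mathcal H=\sum_i\left[-\nabla_i^2+U(r_i)\right]+\sum_{i<j}V_B(r_{ij}).\tag{2}$$

Both potentials have short range, and $r_0$ denotes the largest microscopic length. The potential $V_B\ge0$ has scattering length $a_B>0$, and the healing length is $\xi=(8\pi na_B)^{-1/2}$. The potential $U$ is at the threshold of its first bound state. The contrast is $S(t)=\langle0|e^{-i(\mathcal H-E_0)t}|0\rangle$, where $|0\rangle$ is the interacting ground state for $U=0$ and $E_0$ is its energy.

*Effective action.* We write $S$ as a functional integral in which $U$ acts during $0<s<\tau$, with $\tau=it$. At distances beyond $r_0$ the impurity is a point defect. Decoupling it with an auxiliary field $d(s)$ gives

$$\mathcal A_{\rm imp}=\int_0^\tau ds\left[\nu\,\bar dd-\sqrt{4\pi}\left(\bar d\,\psi(0)+\bar\psi(0)\,d\right)+\frac{\lambda_0}{2}\bar d^{\,2}d^2\right].\tag{3}$$

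Here $\psi$ is the Bose field, which behaves as $d/(\sqrt{4\pi}\,r)$ near the impurity. Unitarity fixes $\nu=4\pi\int_{\mathbf k}k^{-2}$, where $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

On a length scale $L$ one has $s\sim L^2$, $\psi\sim L^{-3/2}$ and $d\sim L^{-1/2}$. The quartic term, which is generated by $V_B$ near the impurity, is therefore marginal. All other number-conserving local terms, such as $\bar d\partial_sd$, $\bar d^{\,2}d\,\psi$ and $\bar d^{\,3}d^3$, are suppressed by at least $r_0/L$.

*Running coupling.* In vacuum, the inverse propagator of $d$ at energy $-p$ is $\nu-4\pi\int_{\mathbf k}(k^2+p)^{-1}=\sqrt p$. In time, the propagator is $\theta(s)/\sqrt{\pi s}$. Closed loops of retarded propagators vanish, so only the two-boson ladder renormalizes the coupling. Summing it at energy $-1/L^2$ yields

$$\frac1{\lambda(L)}=\frac1{\lambda_0}+\int_{r_0^2}^\infty\frac{ds}{\pi s}\,e^{-s/L^2}\simeq\frac2\pi\ln\frac L{r_*}.\tag{4}$$

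The length $r_*$ is fixed by the scattering of two bosons off the impurity. A pole at $L=r_*\gg r_0$ would be a bound state, which $\mathcal H\ge0$ excludes. Hence $r_*$ is at most of order $r_0$, and $\lambda$ is small and positive at large $L$. This logarithm expresses the quantum blockade of Refs. [13,14].

The matching is explicit when $a_B$ and the range of $V_B$ are much smaller than the range of $U$. Let $\phi_0$ be the zero-energy solution in $U$, normalized so that $\phi_0\to1/r$. As in Ref. [11], define $R^{-1}=\int_0^\infty r^2\phi_0^4\,dr$. Inserting $\psi=d\,\phi_0/\sqrt{4\pi}$ into $4\pi a_B\int\bar\psi^2\psi^2$ gives $\lambda_0=2a_B/R$, so that

$$\frac1{\lambda(L)}\simeq\frac R{2a_B}+\frac2\pi\ln\frac LR.\tag{5}$$

*Small parameters.* We define a length $\ell\gg r_0$ and a number $\mathcal N$ by

$$\mathcal N=4\pi n\ell^3=\frac1{\lambda(\ell)}.\tag{6}$$

We expand in $1/\mathcal N$, $r_0/\ell$ and $\epsilon=\ell/\xi=(2\mathcal Na_B/\ell)^{1/2}$. All three vanish as $n\to0$ for any fixed potentials, the first one logarithmically. When the first term of Eq. (5) dominates, $\mathcal N=R/2a_B$ and $\ell=(R\xi^2)^{1/3}$.

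Away from the impurity we use Bogoliubov theory. We will find $|\psi-\sqrt n|\lesssim\sqrt n\,\ell/r$, screened beyond $\xi$. The short-distance part of the bulk quartic term is already contained in $\lambda$. Its remainder and the cubic term contribute energies of order $a_Bn^2\ell^3$, up to a logarithm. This is smaller than the retained energy $n\ell$ by a factor $\epsilon^2$.

## III. Complex saddle point

We write $\psi(0)=\sqrt n+\int_{\mathbf k}(u_kb_{\mathbf k}-v_kb^\dagger_{\mathbf k})$, with $\omega_k=k\sqrt{k^2+2/\xi^2}$ and $(u_k-v_k)^2=k^2/\omega_k$. Integrating out the phonons gives $S=\int\mathcal D\bar d\,\mathcal Dd\;e^{-\mathcal A}$, where

$$\begin{aligned}\mathcal A={}&\int_0^\tau ds\left[\nu\bar dd-\sqrt{4\pi n}\,(d+\bar d)+\frac{\bar d^{\,2}d^2}{2\mathcal N}\right]\\&-4\pi\int_{\mathbf k}\int_0^\tau ds\int_0^sds'\,e^{-\omega_k(s-s')}\,(u_k\bar d-v_kd)_s\,(u_kd-v_k\bar d)_{s'}.\end{aligned}\tag{7}$$

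The coupling is renormalized at the scale $\ell$.

For $t\ll\xi^2$ we may put $u_k=1$, $v_k=0$ and $\omega_k=k^2$, with relative error $t/\xi^2$. The quadratic kernel is then $\sqrt p$, which is a half derivative. Let

$$(Jg)(x)=\int_0^x\frac{g(y)\,dy}{\sqrt{\pi(x-y)}},\qquad D=J^{-1}=\partial_xJ .$$

With $d=\sqrt{4\pi n\tau}\,Q(s/\tau)$, and likewise for $\bar d$, the action becomes

$$\mathcal A=\mathcal Nz\int_0^1dx\left[\bar QDQ-Q-\bar Q+\frac z2\bar Q^2Q^2\right],\qquad z=\left(\frac{it}{\ell^2}\right)^{3/2}.\tag{8}$$

Each loop costs a factor $1/\mathcal N$, so the leading order is given by a saddle point. The saddle connected to $z=0$ obeys

$$Q=J\left(1-z\,\bar QQ^2\right),\qquad\bar Q(x)=Q(1-x).\tag{9}$$

Since $J$ is bounded in the supremum norm, iteration of Eq. (9) converges for small $|z|$ to a solution analytic in $z$.

In terms of $\sqrt z\,Q$, the action depends on $z$ only through its linear terms. Differentiating its stationary value therefore gives

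$$\boxed{\;\ln S(t)\simeq\mathcal Nf(z),\qquad f(z)=\int_0^zdz'\int_0^1dx\,Q(x;z').\;}\tag{10}$$

This holds for $r_0^2\ll t\ll\xi^2$. Up to logarithms, the relative corrections are of order $1/\mathcal N$, $r_0/\min(\ell,\sqrt t)$ and $t/\xi^2$. The function $f$ contains no parameters.

Note that $\bar Q$ is not the complex conjugate of $Q$. It propagates backward from the final time, as is usual for semiclassical coherent-state amplitudes [15]. Imposing $\bar d=d^*$ would instead give the initial-value problem for a point nonlinearity studied in Ref. [16].

## IV. Continuation to real time

Real time corresponds to $\arg z=3\pi/4$. Along this ray the saddle could become singular, or another saddle could overtake it in a dynamical phase transition [17]. We exclude both possibilities by a Lee-Yang argument [18].

We regularize the full quantum integral with action (8) on $K$ time slices. Define positive numbers $p_r$ by $\sum_{r\ge1}p_r\zeta^r=1-\sqrt{1-\zeta}$. Let $P_{ij}=p_{i-j}$ for $i>j$ and $P_{ij}=0$ otherwise. Then $\sqrt K(1-P)$ is the standard discretization of $D$.

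On expanding in the sources and in $P$, each boson is represented by the nonempty set $\gamma=\{j_1<\dots<j_r\}$ of slices at which it visits the impurity. Its weight is $w(\gamma)=\prod_ip_{j_{i+1}-j_i}$. Two bosons repel when they visit the same slice. The regularized contrast is thus

$$F_K=\sum_{N\ge0}\frac{y^N}{N!}\sum_{\gamma_1,\dots,\gamma_N}\prod_iw(\gamma_i)\,\exp\Big[-\frac1{\mathcal N}\sum_{i<i'}|\gamma_i\cap\gamma_{i'}|\Big],\qquad y=\frac{\mathcal Nz}{K^{3/2}}.\tag{11}$$

Appendix A proves the following three statements.

(i) For all $K$ and all $\mathcal N>0$, the zeros of $F_K(z)$ lie on the negative real axis.

(ii) The solution of Eq. (9) continues analytically to the plane cut along that axis. It has the form

$$Q(x;z)=\int\frac{d\rho_x(\eta)}{1+\eta z},\qquad f'(z)=\int\frac{d\rho(\eta)}{1+\eta z},\tag{12}$$

where $\rho_x$ and $\rho=\int_0^1\rho_x\,dx$ are positive measures on a bounded interval of $\eta\ge0$.

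(iii) Everywhere in the cut plane,

$$\lim_{K\to\infty}\lim_{\mathcal N\to\infty}\mathcal N^{-1}\ln F_K(z)=f(z).\tag{13}$$

Strictly, the coupling of the sliced theory is $\lambda(\sqrt{\tau/K})$. By Eq. (4), its inverse differs from $\mathcal N$ by a complex term of order one at fixed $z$ and $K$. This multiplies each saddle contribution by a factor independent of $\mathcal N$, and so does not change which saddle dominates. Equation (10) therefore applies throughout $r_0^2\ll t\ll\xi^2$.

The late part of this interval is treated in Appendix C. With $T=it/\ell^2$, we prove there that $\sqrt T\,Q\to1$ in mean square as $|T|\to\infty$, and that

$$f(T^{3/2})=\frac32T-2\sqrt{\frac T\pi}+O(\ln^\beta|T|)\tag{14}$$

for a fixed exponent $\beta$. The field thus saturates at $d=\bar d=\sqrt{4\pi n}\,\ell$.

## V. Dressing by phonons

Because $\ell\ll\xi$, saturation occurs before phonons matter. We follow the saturated saddle to later times with the full action (7). Inserting $d=\bar d=\sqrt{4\pi n}\,\ell$ gives

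$$-\mathcal A=6\pi n\ell\,\tau+(4\pi\ell)^2n\int_{\mathbf k}\left[\left(\frac{k^2}{\omega_k^2}-\frac1{k^2}\right)\tau-\frac{k^2}{\omega_k^3}\left(1-e^{-\omega_k\tau}\right)\right].$$

The term in the first parentheses integrates to $-\sqrt2/(4\pi\xi)$. In the last term we substitute $k\xi=\sqrt2\sinh\theta$. For $t\gg\ell^2$ this yields

$$\boxed{\;\ln S(t)\simeq-iE_{\rm pol}t+\ln Z\int_0^\infty d\theta\,\frac{\sinh\theta}{\cosh^2\theta}\left[1-e^{-i(t/\xi^2)\sinh2\theta}\right],\;}\tag{15}$$

with

$$\ln Z=-4\sqrt2\,n\ell^2\xi,\qquad E_{\rm pol}=-6\pi n\ell\left(1-\frac{2\sqrt2}3\epsilon\right).\tag{16}$$

To estimate the error, we evaluate $\delta\mathcal A/\delta\bar d(s)$ on the constant field. In units of $\sqrt{4\pi n}$ it equals

$$\sqrt2\,\epsilon+4\pi\ell\int_{\mathbf k}\frac{u_k-v_k}{\omega_k}\left[u_ke^{-\omega_ks}-v_ke^{-\omega_k(\tau-s)}\right].$$

At a distance $s$ from the nearer end point, the integral term is $O(\ell/\sqrt{|s|})$ for $|s|\lesssim\xi^2$ and $O(\epsilon\,\xi^4/|s|^2)$ beyond. The Hessian is nondegenerate: for slow deviations it reduces to the matrix with rows $(2,1)$ and $(1,2)$. The correction to $\ln S$ is therefore of order $\mathcal N/\ell^2$ times the time integral of the squared residual, cut off within $\ell^2$ of the ends.

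This correction shifts $E_{\rm pol}$ by a relative amount $\epsilon^2$. It also adds a term of order $\mathcal N\ln X$, where $X=\min(\sqrt t,\xi)/\ell\gg1$. The real part retained in Eq. (15) is of order $\mathcal NX$, which is much larger.

Loops give relative corrections $1/\mathcal N$, so the $\epsilon$ term of Eq. (16) is significant only if $\epsilon\gg1/\mathcal N$. Corrections that grow linearly at late times only shift the real ground-state energy. Hence $\ln|S|$ and the phase each have a small relative error.

For $t\ll\xi^2$ the integral in Eq. (15) tends to $\sqrt{2\pi it}/\xi$. Then $\ln S\simeq6\pi in\ell t-8\sqrt\pi\,n\ell^2\sqrt{it}$, which is $\mathcal N$ times Eq. (14). Equations (10) and (15) thus agree on $\ell^2\ll t\ll\xi^2$, and together they cover all $t\gg r_0^2$.

## VI. Results

*Short times.* The expansion derived in Appendix B reads

$$f(z)=\frac4{3\sqrt\pi}z-\frac4{3\pi^2}z^2+\frac{512\,(1+3\ln2)}{315\,\pi^{7/2}}z^3+O(z^4).\tag{17}$$

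Since $\mathcal Nz=4\pi n(it)^{3/2}$, the first term is exactly Eq. (1) with $m_{\rm red}=m_B$. The $t^3$ term is a pure phase, so the amplitude is first modified at order $t^{9/2}$. By Eq. (12) and Markov's theorem [19], the diagonal Padé approximants of $f'$ converge in the whole cut plane. The short-time series therefore gives a convergent way of evaluating $f$ at every real time.

Equation (12) also bounds the deviation from Eq. (1). For $z=e^{3\pi i/4}|z|$ and $b=\eta|z|$,

$$\operatorname{Re}\frac z{1+\eta z}-\operatorname{Re}z=\frac{|z|}{\sqrt2}\,\frac{b^2}{b^2-\sqrt2\,b+1},$$

and the last denominator is at least $1/2$. We integrate with $d\rho(\eta)\,d|z|/|z|$ and write $m_k=\int\eta^kd\rho$. The contrast (10) then satisfies

$$0<\frac{\ln|S|-\ln|S_{\rm id}|}{\big|\ln|S_{\rm id}|\big|}\le\frac{2m_2}{3m_0}\left(\frac t{\ell^2}\right)^3<\frac14\left(\frac t{\ell^2}\right)^3.\tag{18}$$

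At leading order, repulsion thus always increases the contrast. The stretched exponential holds for $t\ll\ell^2=(3\pi\mathcal N/2)^{2/3}/E_n$, where $E_n=(6\pi^2n)^{2/3}$.

*Comparison with coherent states.* For a static impurity, the Hamiltonian of Refs. [5,6] corresponds to Eq. (7) without the quartic term. It gives only the first term of Eq. (17). Its stationary amplitude $d/\sqrt{4\pi n}$ is $\xi/\sqrt2$ instead of $\ell$, too large by a factor of order $1/\epsilon$.

Time-dependent GP theory keeps the quartic term, but its overlap still differs from Eq. (10). Let $\hat t=t/\ell^2$ and $q=d/(\sqrt{4\pi n}\,\ell)$. Without repulsion, the fields at scaled real time $\sigma$ are $q=2\sqrt{i\sigma/\pi}$ and $\bar q=2\sqrt{i(\hat t-\sigma)/\pi}$. The first-order correction to $\ln S$ is $-\frac i2\mathcal N\int_0^{\hat t}\bar q^2q^2\,d\sigma$.

A variational coherent state, including its phase, evolves under the interaction linearized about $(q^*,q)$. This replaces $\bar q^2$ by $2q^*\bar q-q^{*2}$. The two integrals give

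$$\delta\ln S=\frac{4i}{3\pi^2}\,\mathcal N\hat t^{\,3},\qquad\delta\ln S_{\rm GP}=\left(\frac1\pi+\frac{8i}{3\pi^2}\right)\mathcal N\hat t^{\,3}.\tag{19}$$

The GP overlap doubles the phase correction and adds a spurious amplitude correction, both of order $\mathcal N$. An exponentially small overlap probes the tails of the many-body state, which a coherent state does not reproduce.

*Intermediate times.* For $\ell^2\ll t\ll\xi^2$, Eq. (14) gives

$$\ln|S(t)|\simeq-4\sqrt{2\pi}\,n\ell^2\sqrt t.\tag{20}$$

This is the weak-coupling law of Refs. [5,7,8] for a static impurity, with the scattering length replaced by $-\ell$. The accumulated bosons have detuned the resonance.

*Long times.* For $t\gg\xi^2$, small $\theta$ controls the time dependence of Eq. (15), and

$$\ln S(t)\simeq-iE_{\rm pol}t+\ln Z-\frac{t_f^2}{t^2},\qquad t_f=\left(\sqrt2\,n\ell^2\xi^5\right)^{1/2}.\tag{21}$$

The amplitude approaches the residue $Z$ from below. The formation time $t_f=\frac12\xi^2\sqrt{|\ln Z|}$ is parametrically longer than the bath time $\xi^2$.

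Two known results serve as checks. For $\ell^3=R\xi^2$, the energy in Eq. (16) reproduces the two leading terms of the static solution [11,12]. If $\ell$ is replaced by the modulus of a small scattering length, $\ln Z$ becomes the second-order result for a heavy impurity [20].

At unitarity, Ref. [11] obtained $\ln Z=-\sqrt2\,\pi n\ell^2\xi$ from the overlap of GP states. Our exponent is larger in magnitude by a factor $4/\pi$. The GP overlap ignores the Bogoliubov correlations of the bath, and so weights each mode by an extra factor $k^2/\omega_k$.

## VII. Conclusions

We have derived the contrast of a static unitary impurity in a dilute interacting Bose gas over the whole formation process. The impurity enters only through the length $\ell$. The $t^{3/2}$ decay lasts until $t\sim\ell^2$ and crosses over analytically to a $\sqrt t$ decay. The contrast saturates at $t\sim\xi^2$ and settles on the residue beyond $t_f$.

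The result is the leading order in $1/\mathcal N$. When $a_B$ is comparable to the range of the impurity potential, this parameter is only logarithmically small, and the next order will matter quantitatively. Impurity recoil, the associated Efimov physics and losses are not included. The formulas therefore do not apply directly to the equal-mass experiments of Refs. [3,4].

## Appendix A: Zeros of the regularized contrast

We use stable polynomials, following the approach to Lee-Yang theorems of Refs. [21,22]. A polynomial $\Pi$ is called stable if it does not vanish when all its variables have positive imaginary parts. Factoring in any one variable $\chi$ shows that $\operatorname{Im}\partial_\chi\ln\Pi\le0$ in that region.

*Two operations preserve stability.* The first is replacing a variable by a positive linear combination of variables, for which this is immediate. The second is the map

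$$\chi^k\to e^{-k(k-1)/2\mathcal N}\chi^k,\tag{A1}$$

a multiplier that goes back to Laguerre. To see this, take $\alpha>0$ and write

$$(1+\alpha\chi\partial_\chi)\Pi=\chi\,\Pi\left(\chi^{-1}+\alpha\,\partial_\chi\ln\Pi\right).$$

The last factor has a strictly negative imaginary part, so the result is stable. Combine this operation with the rescaling $\chi\to e^{-\alpha}\chi$, and repeat $M$ times with $\alpha=(M\mathcal N)^{-1/2}$. The monomial $\chi^k$ is multiplied by $[(1+\alpha k)e^{-\alpha k}]^M$, which tends to $e^{-k^2/2\mathcal N}$. Hurwitz's theorem and one more rescaling give (A1).

*Proof of (i).* Start from the stable polynomial $(1+\sum_{j=1}^K\chi_j/r)^r$. The variable $\chi_j$ marks a boson whose next visit is at slice $j$. For $j=1,\dots,K$ in turn, apply (A1) to $\chi_j$ and then substitute

$$\chi_j\to y_j+\sum_{i>j}p_{i-j}\chi_i .$$

Here $y_j$ marks a boson whose last visit is at $j$. The outcome $\Pi_r(y_1,\dots,y_K)$ is stable and has nonnegative coefficients.

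If $n_j$ bosons visit slice $j$, then $\sum_jn_j(n_j-1)/2=\sum_{i<i'}|\gamma_i\cap\gamma_{i'}|$. On the diagonal $y_j=y$, the polynomial $\Pi_r$ is therefore Eq. (11) with its $N$th term multiplied by $r(r-1)\cdots(r-N+1)/r^N$. Being real and stable, it has only real zeros, and these are negative. The series (11) is dominated by an exponential series, so $\Pi_r\to F_K$ locally uniformly. Hurwitz's theorem gives (i).

*Proof of (ii) and (iii).* Consider $Q_j(z)=K^{-1/2}\partial_{y_j}\ln\Pi_r$ on the diagonal. This is a real rational function that vanishes at infinity and is regular for $z\ge0$. It also has $\operatorname{Im}Q_j\le0$ for $\operatorname{Im}z>0$. Its poles are thus simple and negative, with positive residues, so it has the form (12). Moreover,

$$\mathcal N^{-1}\partial_z\ln\Pi_r=K^{-1}\sum_jQ_j.\tag{A2}$$

We use the method of moments [23]. If all moments of a sequence of positive measures converge, and the limits grow at most geometrically, then the measures converge weakly to a measure of bounded support. The corresponding functions (12) then converge locally uniformly in the cut plane. The moments are the Taylor coefficients in $z$, up to signs. It therefore suffices to check that these coefficients converge, in each of the following limits, to those of a function analytic at $z=0$.

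For $r\to\infty$ this follows from locally uniform convergence and $F_K(0)=1$.

For $\mathcal N\to\infty$ we use the Mayer expansion of $\ln F_K$. Each vertex carries a factor $y\propto\mathcal N$. Each bond is $-|\gamma\cap\gamma'|/\mathcal N+O(\mathcal N^{-2})$. At a given order in $z$, only trees contribute at order $\mathcal N$. The sum over trees rooted at $\gamma$, divided by $\mathcal N$, obeys

$$\varrho(\gamma)=zK^{-3/2}w(\gamma)\,e^{-\sum_{j\in\gamma}V_j},\qquad V_j=\sum_{\gamma\ni j}\varrho(\gamma).$$

Splitting each path at slice $j$, and writing $\bar Q_j=Q_{K+1-j}$, gives

$$\sqrt K\left[e^{V_j}Q_j-(PQ)_j\right]=1,\qquad V_je^{-V_j}=zK^{-1/2}\bar Q_jQ_j.\tag{A3}$$

By the implicit function theorem, this finite system has a solution analytic at $z=0$.

For $K\to\infty$, Eq. (A3) gives $\sqrt K(e^{V_j}-1)=z\bar Q_jQ_j+O(K^{-1/2})$ at each order in $z$. At separation $l$, the matrix $(1-P)^{-1}$ has the entries $\binom{2l}{l}4^{-l}\sim(\pi l)^{-1/2}$. Hence $K^{-1/2}(1-P)^{-1}$, applied to a continuous function, converges uniformly to $J$ applied to it. By induction on the order, the Taylor coefficients of $Q_j$ converge to those of the solution of Eq. (9) as $j/K\to x$.

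This proves Eq. (12). That representation implies

$$|Q(x;z)|\le\frac{Q(x;|z|)}{\cos(\frac12\arg z)}\le\frac{2\sqrt{x/\pi}}{\cos(\frac12\arg z)}.\tag{A4}$$

Both sides of Eq. (9) are thus analytic in the cut plane, and the equation holds there by continuation. Integrating Eq. (A2) from $0$ to $z$ gives Eq. (13).

## Appendix B: Short-time coefficients

Write $Q=Q^{(0)}+zQ^{(1)}+\dots$ and $c=2/\sqrt\pi$. Equation (9) gives $Q^{(0)}=c\sqrt x$ and $Q^{(1)}=-c^3J[x\sqrt{1-x}]$. Since $\int_0^1Jg=\int_0^1\bar Q^{(0)}g$,

$$f'(z)=\int_0^1\bar Q^{(0)}\left(1-z\bar QQ^2\right)dx=m_0-m_1z+m_2z^2-\dots$$

The first two moments are $m_0=2c/3$ and $m_1=c^4/6$. Using the reflection $x\to1-x$, the third is

$$m_2=-3\int_0^1\big(\bar Q^{(0)}\big)^2Q^{(0)}Q^{(1)}dx=\frac{3c^6}{\sqrt\pi}\,I,\qquad I=\int_0^1dx\int_0^xdy\,y(1-x)\sqrt{\frac{x(1-y)}{x-y}}.$$

We substitute $y=x(1-w)/(1-wx)$ and expand the denominator:

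$$\begin{aligned}I&=\int_0^1dw\,\frac{1-w}{\sqrt w}\int_0^1dx\,\frac{x^2(1-x)^2}{(1-wx)^3}\\&=\sum_{k\ge0}\frac{(k+1)(k+2)}{(k+\frac12)(k+\frac32)(k+3)(k+4)(k+5)}\\&=\frac1{105}\sum_{k\ge0}\left[\frac2{k+\frac12}+\frac2{k+\frac32}+\frac{28}{k+3}-\frac{72}{k+4}+\frac{40}{k+5}\right]=\frac{8\,(1+3\ln2)}{315}.\end{aligned}$$

Integration in $z$ gives Eq. (17). The values are $m_0\approx0.752$, $m_1\approx0.270$ and $m_2\approx0.273$.

## Appendix C: Saturation of the saddle point

Let $q(x;T)=\sqrt T\,Q(x;T^{3/2})$ and $\Phi(T)=f(T^{3/2})$. Equations (9) and (10) become

$$T^{-1/2}Dq+\bar qq^2=1,\qquad\Phi'(T)=\frac32\int_0^1q\,dx.\tag{C1}$$

Norms are those of $L^2(0,1)$. In this appendix, $A\lesssim B$ means that $A/B$ is bounded by a fixed power of $\ln|T|$ at large $|T|$.

*Positive $T$.* For a bounded function $V\ge0$, let $q_V$ solve $(T^{-1/2}D+V)q_V=1$, and let $\bar q_V$ solve the transposed equation. By the Feynman-Kac formula, the continuum form of the path sum in Appendix A, $q_V$ is a positive superposition of exponentials of linear functionals of $V$. It is therefore convex in $V$.

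It follows that $\int_0^1(q_V+V^2/2)\,dx$ is strongly convex with modulus one. Its gradient is $V-\bar q_Vq_V$. The gradient vanishes at $V=\bar qq$, which is nonnegative by Eq. (12). Comparing with the constant function $1$ gives

$$\|V-1\|\le\|1-\bar q_1q_1\| .$$

A Laplace transform yields $q_1=1-h(Tx)$, where $h(\sigma)=e^\sigma\operatorname{erfc}\sqrt\sigma\le\min[1,(\pi\sigma)^{-1/2}]$. Hence $\|V-1\|^2=O(\ln T/T)$.

In the variable $\sigma=Tx$, Eq. (C1) can be rewritten as

$$q=q_1+g*[(1-V)q],\qquad g=-h'.\tag{C2}$$

The kernel $g$ is positive and decreasing, with unit integral. The set where $V<1/2$ has length $L=O(\ln T)$ in $\sigma$. Therefore $g*(1-V)_+\le1-h(L)/2$, and Eq. (C2) gives $\max q\le2/h(L)\lesssim1$. Young's inequality in Eq. (C2) then gives

$$\|q-1\|^2\lesssim1/T.\tag{C3}$$

*Real time.* Let $T=i|T|$ and $\delta=q-1$. Consider the region $|T|/2<|T'|<2|T|$, $0<\arg T'<3\pi/5$. At fixed $x$, the function $\delta(x;T')$ is analytic there, and $|\delta|\lesssim1$ by Eq. (A4).

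Seen from $T$, the real side of this region has a harmonic measure $\kappa>0$ that does not depend on $|T|$. Subharmonicity of $\ln|\delta|$ and Jensen's inequality give

$$|\delta(x;T)|^{2/\kappa}\lesssim\left\langle|\delta(x;T')|^2\right\rangle,$$

where the average runs over the real side. We integrate over $x$ and use Eq. (C3). For any fixed $\delta_0>0$, the set where $|\delta(x;T)|>\delta_0$ then has measure $\lesssim1/|T|$.

Since $D1=(\pi x)^{-1/2}$, Eq. (C1) reads

$$T^{-1/2}D\delta+2\delta+\bar\delta=-(\pi Tx)^{-1/2}-\mathcal R,\qquad\mathcal R=\delta^2+2\delta\bar\delta+\delta^2\bar\delta.\tag{C4}$$

Multiply by $\delta^*$, integrate, and take the real part. The Fourier symbol of $T^{-1/2}D$ is $T^{-1/2}\sqrt{i\omega}$, whose real part is nonnegative. As $\|\bar\delta\|=\|\delta\|$, the left side is at least $\|\delta\|^2$.

On the right side, splitting the integral at $x=1/|T|$ gives

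$$\int_0^1|\delta|\,|Tx|^{-1/2}dx\lesssim|T|^{-1}+\|\delta\|\,|T|^{-1/2}.$$

For small $\delta_0$, the points where $|\delta|$ and $|\bar\delta|$ are both below $\delta_0$ contribute at most $\|\delta\|^2/2$ to $\int|\delta\,\mathcal R|$. The remaining points contribute $\lesssim1/|T|$. Hence $\|\delta\|^2\lesssim1/|T|$ in real time as well.

Finally, integrate Eq. (C4) over $x$. We have $\int_0^1D\delta=(J\delta)(1)$, whose modulus is $\lesssim|T|^{-1/2}$ by the same splitting near $x=1$. Also $\int|\mathcal R|\lesssim1/|T|$. Thus $3\int_0^1\delta\,dx=-2/\sqrt{\pi T}$, up to an error $\lesssim1/|T|$, and

$$\left|\Phi'(T)-\frac32+\frac1{\sqrt{\pi T}}\right|\lesssim\frac1{|T|}.$$

Integration along the imaginary axis proves Eq. (14).
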